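# Higher-Order Sliding Mode Control with a One-Bit Sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a sliding mode of order $r$ can be enforced in the uncertain system $\sigma^{(r)}=h+Ku$, $|h|\le C$, $1\le K\le\kappa$, when only the sign of $\sigma$ is measured. For every $r$, a relay controller is shown to do so globally and in finite time, provided that $\kappa$ is close enough to one. Its accuracy under sampling and noise has the same order as that of controllers which measure the whole state. If $K$ has a known Lipschitz constant, any $\kappa$ is admissible semi-globally. The design combines dilation symmetry with a finite quantization of one compact set. For $r\ge3$, a restriction on $\kappa$ is proven to be unavoidable: beyond a finite gain ratio, no causal feedback of the sign keeps the state bounded, whatever its amplitude. For $r=2$, every $\kappa$ is admissible, but the least control amplitude is exponential in $\kappa$.

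## 1 Introduction

Sliding mode control keeps an output $\sigma$ at zero despite a bounded perturbation and an uncertain input gain (Utkin, 1992). For relative degree one, the relay $u=-\alpha\operatorname{sign}\sigma$ solves the problem, so a comparator is the only sensor needed. For relative degree three or more, this relay is unstable (Anosov, 1959).

Higher-order sliding mode controllers use richer measurements. The twisting algorithm needs the signs of $\sigma$ and $\dot\sigma$ (Levant, 1993), and the suboptimal algorithm needs the extremal values of $\sigma$ (Bartolini et al., 1998). For arbitrary relative degree and arbitrary gain bounds, the problem is solved from real-valued measurements of $\sigma$ by means of a differentiator (Levant, 2003, 2005).

Reducing this information has been a recurring aim, see Bartolini et al. (2007) for relative degree three. Sampled controllers driven by the sign alone were proposed for second-order sliding modes by Plestan et al. (2010). Observability from signs was studied for exactly known linear systems by Koplon and Sontag (1993), and level crossing times were used for stabilization by Kofman and Braslavsky (2006). To our knowledge, the following question has remained open for every $r\ge3$: *is the sign of the output enough to enforce a sliding mode of order $r$?*

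Our approach starts from an idea of Zhou et al. (2024), see also Zhou et al. (2026). For a homogeneous system of degree $-1$, a quantizer has to be accurate only on one compact set, where finitely many seeds suffice. The dilation carries the design to all scales and gives finite-time convergence under bounded matched perturbations. Their quantizer acts on the homogeneous projection of the whole state, which a comparator cannot compute. We therefore let the input move the plant across the fixed threshold, so that a finite word of signs selects a seed, and we realize the dilation by changing the sampling period. The scale is updated by the zooming logic of Brockett and Liberzon (2000), applied to the clock rather than to the sensor.

This gives a positive answer for every $r$ when the gain varies little or slowly (Theorem 1 and Corollary 1). For arbitrary gain bounds, the answer is positive if and only if $r\le2$ (Theorems 2 and 3). The negative results cover all causal controllers.

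Section 2 states the problem, and Section 3 collects elementary tools. Section 4 contains the controllers and the impossibility results. Section 5 illustrates the difference between $r=2$ and $r=3$.

### Notations

$\mathbb R_+$: non-negative reals; $u_\pm=\max\{\pm u,0\}$; $x=(x_0,\dots,x_{r-1})$: a vector in $\mathbb R^r$; $|x|$: its Euclidean norm; $\|x\|_{\mathbf d}=\max_j|x_j|^{1/(r-j)}$: its homogeneous norm; a *box*: a set $\{x:|x_j|\le a_j\ \forall j\}$ with all $a_j>0$.

## 2 Problem formulation

Consider the system
$$
\sigma^{(r)}=h(t)+K(t)u(t),\qquad |h(t)|\le C,\quad 1\le K(t)\le\kappa, \tag{1}
$$
with state $x=(\sigma,\dot\sigma,\dots,\sigma^{(r-1)})$. The functions $h$ and $K$ are measurable and unknown. This is the usual model of an uncertain plant of relative degree $r$, with $u$ scaled so that the lower gain bound equals one. The measurement is $y=\operatorname{sign}\sigma$.

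**Definition 1.** A *sign feedback* assigns a locally integrable input $u$ to each piecewise constant $y:\mathbb R_+\to\{-1,0,1\}$, so that for every $t$ the restriction of $u$ to $[0,t)$ depends only on the restriction of $y$ to $[0,t)$.

The negative results concern this whole class, with noise-free measurements. The controllers that we construct are *sampled*: they read $y$ at isolated instants and hold $u$ constant in between. For them we assume only that
$$
y(t)\in\{-1,1\},\qquad y(t)\sigma(t)\ge-\varepsilon. \tag{2}
$$
Thus the bit is arbitrary when $|\sigma|\le\varepsilon$, which covers measurement noise and hysteresis.

**Definition 2.** Consider a family of sampled sign feedbacks indexed by $\tau>0$, with sampling intervals at least $\tau$ and with $|u|\le\alpha$. It *enforces the $r$-sliding mode* if there are $c,\varepsilon_0>0$, independent of $\tau$, such that for $\varepsilon\le\varepsilon_0\tau^r$ all solutions of (1), (2) satisfy
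$$
\begin{aligned}
\|x(t)\|_{\mathbf d}&\le c(\|x(0)\|_{\mathbf d}+\tau)&&\forall t\ge0,\\
\|x(t)\|_{\mathbf d}&\le c\tau&&\forall t\ge c\|x(0)\|_{\mathbf d}.
\end{aligned} \tag{3}
$$

The second estimate gives $|\sigma^{(j)}|\le(c\tau)^{r-j}$, the standard accuracy of real $r$-sliding (Levant, 1993, 2005). Every limit of solutions as $\tau\to0$ vanishes identically for $t\ge c\|x(0)\|_{\mathbf d}$. The problem is to decide for which $r$ and $\kappa$ such a family exists.

## 3 Preliminary

### 3.1 Homogeneity

Let $\mathbf d(s)=\operatorname{diag}(e^{rs},\dots,e^{s})$ be the weighted dilation (see Polyakov, 2020), so that $\|\mathbf d(s)x\|_{\mathbf d}=e^s\|x\|_{\mathbf d}$. If $\sigma$ solves (1) and $T>0$, then
$$
\tilde\sigma(t)=T^{-r}\sigma(t_0+Tt) \tag{4}
$$
solves (1) with $h,K,u$ evaluated at $t_0+Tt$. Its state is $\mathbf d(-\ln T)x(t_0+Tt)$, and it satisfies (2) with the same bits and with noise level $\varepsilon/T^r$. The problem is also invariant under multiplication of $\sigma,u,h,\varepsilon$ by a positive constant.

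Let $|u|\le\alpha$ and $\Gamma=\max\{1,C+\kappa\alpha\}$. Comparing Taylor's formula for $\sigma^{(j)}$ with the binomial expansion gives
$$
\|x(t)\|_{\mathbf d}\le\|x(s)\|_{\mathbf d}+\Gamma(t-s),\qquad t\ge s. \tag{5}
$$

### 3.2 Repeated integrals

For a base point $s$ and an integer $m\ge2$, let $\mathcal M_m$ be the class of functions
$$
G(t)=\int_s^t\frac{(t-\xi)^{m-1}}{(m-1)!}\,g(\xi)\,d\xi,\qquad t\ge s,
$$
where $g\ge0$ is locally integrable. The functions $G,\dots,G^{(m-1)}$ are continuous and nondecreasing. They vanish at $s$ and are all positive wherever $G>0$. Since $t-\xi\le t-s$,
$$
(t-s)G^{(j+1)}\ge(m-1-j)G^{(j)},\qquad 0\le j\le m-2. \tag{6}
$$
The Cauchy–Schwarz inequality gives $G^{(j)}G^{(j+2)}\ge\frac{k-1}{k}(G^{(j+1)})^2$ for $k=m-1-j\ge2$. Hence, wherever $G>0$,
$$
(\ln G^{(j+1)})'\ge\tfrac12(\ln G^{(j)})',\qquad 0\le j\le m-3. \tag{7}
$$

## 4 Main results

### 4.1 Reduction to one compact set

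**Definition 3.** A *stage* is a finite decision tree that reads $y$ at the instants $i/N$, $i=0,1,\dots$. After each reading, it either selects the input for the next interval or stops and declares success or failure. It stops at a time $t_e\in[1/N,1]$. A stage is *contracting* if there are a box $\Omega$ and a noise level $\varepsilon_1>0$ such that, for all admissible $h,K$ and all $\varepsilon\le\varepsilon_1$:

- **(S1)** if $x(0)\in\Omega$, the stage succeeds;
- **(S2)** if the stage succeeds, then $x(t_e)\in2^{-r-1}\Omega$, whatever $x(0)$ is.

**Proposition 1.** *If a contracting stage with $|u|\le\alpha$ exists, then the $r$-sliding mode can be enforced with the same input values.*

**Proof.** Choose $\rho>0$ with $\{\|x\|_{\mathbf d}\le\rho\}\subset\Omega$, and a power of two $\Theta\ge1+2\Gamma/\rho$. Run the stage repeatedly. The $k$-th run starts at time $t_k$, when the previous one stops, and uses the sampling period $T_k/N$, where
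$$
T_0=N\tau,\qquad
T_{k+1}=\begin{cases}\max\{T_k/2,N\tau\}&\text{after a success},\\ \Theta T_k&\text{after a failure}.\end{cases} \tag{8}
$$
Let $\varepsilon\le\varepsilon_1(N\tau)^r$. By (4), run $k$ succeeds if $x(t_k)\in\mathbf d(\ln T_k)\Omega$, and any success gives
$$
x(t_{k+1})\in2^{-r-1}\mathbf d(\ln T_k)\Omega\subset\tfrac12\mathbf d(\ln T_{k+1})\Omega. \tag{9}
$$
Hence all runs after the first success also succeed.

Up to the first success, $T_k=\Theta^kT_0$ and $t_k\le T_k/(\Theta-1)$. By (5),
$$
\|x(t_k)\|_{\mathbf d}\le\|x(0)\|_{\mathbf d}+\rho T_k/2.
$$
So a run with $T_k\ge2\|x(0)\|_{\mathbf d}/\rho$ cannot fail, and the first success has a scale
$$
T_*\le\max\{N\tau,\ 2\Theta\|x(0)\|_{\mathbf d}/\rho\}.
$$
The scales are then halved until they reach $N\tau$. From some time not exceeding $3T_*$, every run has scale $N\tau$ and starts in $\mathbf d(\ln(N\tau))\Omega$.

By (5), $\|x(t)\|_{\mathbf d}\le\|x(0)\|_{\mathbf d}+3\Gamma T_*$ before that time, and $\|x(t)\|_{\mathbf d}=O(\tau)$ after it. This proves the first estimate in (3), and the second one when $\|x(0)\|_{\mathbf d}\ge\tau$. When $\|x(0)\|_{\mathbf d}<\tau$, the second estimate follows from the first after enlarging $c$. $\square$

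The resulting controller consists of a finite automaton and one integer counter, which sets the clock period.

### 4.2 Sliding mode of arbitrary order

**Lemma 1.** *For every $r\ge1$ there is $\omega_r\in(0,1)$ such that, for each $\alpha>0$, the system*
$$
\sigma^{(r)}=u+w,\qquad |w|\le\omega_r\alpha,
$$
*has a contracting stage with $u\in\{-\alpha,\alpha\}$. Its number $N$ does not depend on $\alpha$, and its box is proportional to $\alpha$.*

**Proof.** By amplitude scaling, it suffices to treat one value $\alpha=U$, chosen below. Let $\Omega=[-1,1]^r$. Choose $c_1$ with the following property: if a polynomial of degree less than $r$ is bounded by $1$ in modulus at $r$ distinct multiples of $1/(4r)$ in $[0,1]$, then it and all its derivatives are bounded by $c_1$ on $[0,1]$. Choose $a>0$ with
$$
\big(2^{r+1}c_1+(4\pi r)^{r-1}+1\big)a\le2^{-r-1}. \tag{10}
$$
Then choose an integer $L\ge1$, a rational $\delta\in(0,\frac1{4rL})$ and $\nu>0$ with
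$$
c_1\big(3\cdot2^{-L}+3L\delta+2\nu\big)+2\nu<a. \tag{11}
$$
Put $\varepsilon_1=\nu$. We write
$$
\sigma=p+z+e,
$$
where $p$ is the Taylor polynomial of $\sigma$ at $0$ of degree less than $r$, and $z$ is a reference with zero initial state that the controller builds from the bits.

*Quantization.* For $i=1,\dots,r$, let $s_i=i/(4r)$ and start with the interval $[-3,3]$. At each instant $s_i+l\delta$, $l=1,\dots,L$, prescribe the state $(-\mu,0,\dots,0)$ for $z$, where $\mu$ is the midpoint of the current interval. Keep the upper half of the interval if the bit read at that instant is $1$, and the lower half otherwise.

Let $\mu_i$ be the final midpoint, and let $\hat p$ be the polynomial of degree less than $r$ with $\hat p(s_i)=\mu_i$. The $2^{rL}$ possible polynomials $\hat p$ are the quantization seeds. All these readings occur in $(0,1/2]$.

*Steering and test.* On $[3/4,1]$, set $z=-\hat p+a\cos(4\pi rt)$. Fill the gaps between prescribed states by Hermite polynomials of degree at most $2r-1$. Each piece of $z$ depends only on bits already read. Stop at $t=1$, and declare success if
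$$
y\big(1-\tfrac i{4r}\big)=(-1)^i,\qquad i=0,\dots,r.
$$

*Relay input.* There are finitely many references, so $|z^{(r)}|\le U$ for some $U\ge1$. Choose $N\ge4U/\nu$ so that all the above instants are multiples of $1/N$, and put $\omega_r=\nu/(2U)$. Let $E(t)=\int_0^t(u-z^{(r)})\,d\xi$. On $[i/N,(i+1)/N)$, apply $u=-U$ if $E(i/N)>0$, and $u=U$ otherwise.

By induction, $|E|\le2U/N\le\nu/2$. Since $e^{(r-1)}=E+\int_0^tw\,d\xi$ and $e$ has zero initial state,
$$
|e^{(j)}|\le\nu\quad\text{on }[0,1],\qquad 0\le j\le r-1.
$$

*Property (S1).* If $x(0)\in\Omega$, then $|p|,|p'|<3$ on $[0,1]$. By (2), a bit $y$ read with midpoint $\mu$ satisfies
$$
y\,(p(s_i)-\mu)\ge-(3L\delta+2\nu).
$$
So the distance from $p(s_i)$ to the current interval never exceeds $3L\delta+2\nu$, and
$$
|p(s_i)-\mu_i|\le3\cdot2^{-L}+3L\delta+2\nu.
$$
By (11), $q=p-\hat p$ satisfies $|q|<a-2\nu$ on $[0,1]$. On $[3/4,1]$ we have
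$$
\sigma=q+a\cos(4\pi rt)+e. \tag{12}
$$
Thus $(-1)^i\sigma(1-\frac i{4r})>\nu$, and the test succeeds.

*Property (S2).* Let $x(0)$ be arbitrary and suppose that the test succeeds. By (2) and (12), the numbers $q_i=(-1)^iq(1-\frac i{4r})$ satisfy $q_i\ge-a-2\nu\ge-2a$. Since $\deg q<r$,
$$
\sum_{i=0}^r\binom ri q_i=0.
$$
Hence $|q_i|\le2^{r+1}a$, and $|q^{(j)}(1)|\le2^{r+1}c_1a$ for all $j$. Now (10) and (12) give $x(1)\in2^{-r-1}\Omega$. $\square$

**Theorem 1.** *Let $r\ge1$ and $\kappa-1+C/\alpha\le\omega_r$. Then the $r$-sliding mode can be enforced in (1) with $u\in\{-\alpha,\alpha\}$.*

**Proof.** The function $w=h+(K-1)u$ satisfies $|w|\le\omega_r\alpha$. Apply Lemma 1 and Proposition 1. $\square$

Multiplying $\sigma$ by a positive constant does not change its sign. Consequently, only the variation of $K$ during one run matters.

**Corollary 1.** *Let $\kappa,C,D,R$ be arbitrary, and let $K$ have Lipschitz constant at most $D$. For every $\bar T>0$ with $D\bar T\le\omega_r/2$ there are $\alpha,c,\varepsilon_0>0$ such that the relay controller above, started with $T_0=\bar T$, gives*
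$$
\|x(t)\|_{\mathbf d}\le c\tau\qquad\forall t\ge2\bar T
$$
*whenever $|x(0)|\le R$, $\tau\le\bar T/N$ and $\varepsilon\le\varepsilon_0\tau^r$.*

**Proof.** Take $\alpha$ so large that $C\le\omega_r\alpha/2$ and $\mathbf d(\ln\bar T)\Omega$ contains the ball of radius $R$. Put $\varepsilon_0=\varepsilon_1N^r$. During a run with $T_k\le\bar T$, the function $\sigma/K(t_k)$ satisfies the equation of Lemma 1 with
$$
|w|\le C+D\bar T\alpha\le\omega_r\alpha.
$$
Moreover, $K(t_k)\le2K(t_{k+1})$. The factor $\frac12$ in (9) therefore preserves the inclusion $x(t_k)\in K(t_k)\mathbf d(\ln T_k)\Omega$. All runs succeed, and the scale equals $N\tau$ from time $2\bar T$ on. The estimate follows from (5). $\square$

### 4.3 A finite gain margin for $r\ge3$

Between two zeros of $\sigma$, a sign feedback learns nothing and applies an open-loop input. We use this to construct an unbounded solution one excursion at a time.

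Let $\mathcal C(\Phi)$, $\Phi>0$, be sets on which $x_0\ge0$, $x_1>0$ and $|x|\ge\Phi/2$. Call this family *expanding* for a class of inputs if, for each $x(0)\in\mathcal C(\Phi)$ and each input in the class, some admissible $h,K$ produce one of the following outcomes:

- **(a)** $\sigma>0$ on $(0,\infty)$, and $x$ is unbounded;
- **(b)** $\sigma>0$ on $(0,t_*)$, $\sigma(t_*)=0$ and $-x(t_*)\in\mathcal C(2\Phi)$, for some $t_*>0$.

The class will consist either of all locally integrable inputs or of those with $|u|\le\alpha$.

**Lemma 2.** *If the family is expanding, then every sign feedback with inputs in that class has an unbounded solution from every point of $\mathcal C(\Phi)$.*

**Proof.** Put $t_0=0$. Suppose that a closed-loop solution has been built on $[0,t_k]$ with $(-1)^kx(t_k)\in\mathcal C(2^k\Phi)$. Extend its sign history by the constant $(-1)^k$ for $t>t_k$, and let $u$ be the response of the feedback. Apply the expansion property to $(-1)^k\sigma$ and $(-1)^ku$, starting at $t_k$.

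By causality, the result is a closed-loop solution for as long as the sign does not change. In case (a) we are done. In case (b) we continue from the next zero $t_{k+1}$. If (b) occurs forever, then $|x(t_k)|\ge2^{k-1}\Phi\to\infty$. $\square$

For a bounded feedback, (5) shows that this solution exists on all of $\mathbb R_+$. For an unbounded one, it may escape in finite time.

The next lemma turns an inequality between two repeated integrals into simultaneous inequalities between their derivatives.

**Lemma 3.** *There is $A\ge1$, depending only on $r$, with the following property. Let $2\le m\le r$, $G,Q\in\mathcal M_m$, $\beta>0$, $G(t_1)>0$ and $Q(t_1)\le\beta G(t_1)$. Then, at some $t\in(s,t_1]$,*
$$
G(t)\ge\tfrac12G(t_1),\qquad Q^{(j)}(t)\le A\beta\,G^{(j)}(t),\quad 0\le j\le m-1.
$$

**Proof.** Let $\lambda_j=4^{-j}\ln2$, $\beta_0=2\beta$ and $\beta_{j+1}=8\beta_j/\lambda_j$. We construct nested intervals $I_j=[a_j,b_j]$, $0\le j\le m-2$, such that
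$$
\ln\frac{G^{(j)}(b_j)}{G^{(j)}(a_j)}=\lambda_j,\qquad Q^{(j)}\le\beta_jG^{(j)}\ \text{ on }I_j.
$$
For $I_0$, take $b_0=t_1$ and $G(a_0)=G(t_1)/2$.

Given $I_j$, choose $\xi_j\in I_j$ so that $\ln G^{(j)}$ increases by $\lambda_j/2$ on each side of $\xi_j$. On $[\xi_j,b_j]$, the increment of $G^{(j)}$ is
$$
(1-e^{-\lambda_j/2})G^{(j)}(b_j)\ge\tfrac{\lambda_j}4G^{(j)}(b_j),
$$
while the increment of $Q^{(j)}$ is at most $\beta_jG^{(j)}(b_j)$. So there is $b_{j+1}\in[\xi_j,b_j]$ with
$$
Q^{(j+1)}(b_{j+1})\le\frac{4\beta_j}{\lambda_j}G^{(j+1)}(b_{j+1}).
$$

If $j=m-2$, take $t=b_{j+1}$. Otherwise, (7) shows that $\ln G^{(j+1)}$ increases by at least $\lambda_j/4=\lambda_{j+1}$ on $[a_j,b_{j+1}]$. Choose $a_{j+1}$ in this interval so that the increase on $I_{j+1}$ is exactly $\lambda_{j+1}$. Since $Q^{(j+1)}$ is nondecreasing and $e^{\lambda_{j+1}}\le2$, the required inequality holds on $I_{j+1}$.

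The final point $t$ belongs to every $I_j$, so $A=\beta_{r-1}/\beta$ works. $\square$

**Theorem 2.** *For every $r\ge3$ there is $\bar\kappa_r<\infty$ with the following property. If $\kappa\ge\bar\kappa_r$, then every sign feedback has an unbounded solution of (1) with $h\equiv0$, from every initial state with $x_0\ge0$ and $x_1,\dots,x_{r-1}>0$.*

**Proof.** Put
$$
\gamma=r-\tfrac32,\qquad \gamma_j=\gamma(\gamma-1)\cdots(\gamma-j+1),\qquad \chi=\frac1{4(r-1)}.
$$
Then $\gamma_j>0$ for $j\le r-1$, $\gamma_r<0$, and $\gamma=(1-2\chi)(r-1)$. The assumption $r\ge3$ gives $\gamma>1$. Define
$$
\mathcal C(\Phi)=\{x:\ x_0\ge0,\ \exists\theta>0:\ x_j\ge\Phi\gamma_j\theta^{\gamma-j}\text{ for }1\le j\le r-1\}.
$$
Every initial state in the statement lies in some $\mathcal C(\Phi)$. On this set, $x_1\ge\frac32\Phi$ if $\theta\ge1$, and $x_{r-1}\ge\frac34\Phi$ if $\theta\le1$. By Lemma 2, it suffices to show that the family is expanding for all locally integrable inputs.

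Fix $x(0)\in\mathcal C(\Phi)$, a corresponding $\theta$, and an input $u$.

*Step 1: the last contact with a barrier.* Let $\varphi$ be the solution for $K\equiv1$ and $h\equiv0$, and let $\bar t\in(0,\infty]$ be its first positive zero. Put $b(t)=\Phi(t+\theta)^\gamma$ and
$$
Z=\{t\in[0,\bar t):\ \varphi^{(j)}(t)\ge b^{(j)}(t)\text{ for }1\le j\le r-1\}.
$$
This set contains $0$. If it is unbounded, then $\bar t=\infty$ and $\varphi'$ is unbounded, so (a) holds.

Otherwise, let $s=\sup Z$. When $\bar t$ is finite, $\varphi'(\bar t)\le0<b'(\bar t)$. Hence $s<\bar t$ in all cases, and $s\in Z$. Moreover,
$$
\varphi^{(r-1)}(s)=b^{(r-1)}(s).
$$
Indeed, a strict inequality would persist to the right of $s$, and integration would preserve all the other inequalities defining $Z$.

Write $\ell=t-s$ and $\vartheta=s+\theta$. Taylor's formula for $\varphi-b$ at $s$ gives
$$
\varphi=F+P-M,\qquad t\ge s,
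$$
where
$$
F=\varphi(s)+\sum_{i=1}^{r-2}q_i\ell^i+\Phi\big((\vartheta+\ell)^\gamma-\vartheta^\gamma\big),\qquad q_i\ge0,
$$
and $P,M\in\mathcal M_r$ are defined by $P^{(r)}=u_++|b^{(r)}|$ and $M^{(r)}=u_-$. Note that $P'>0$ for $t>s$.

*Step 2: the negative input dominates.* We claim that
$$
P'<AM'\quad\text{and}\quad 0<P\le AM\qquad\text{on }(s,\bar t). \tag{13}
$$
Suppose that $M'(t_1)\le P'(t_1)/A$ for some $t_1\in(s,\bar t)$. Apply Lemma 3 with $m=r-1$, $G=P'$ and $Q=M'$. It gives $t\in(s,t_1]$ with $M^{(j)}(t)\le P^{(j)}(t)$ for $1\le j\le r-1$. Since all $q_i\ge0$, this implies $t\in Z$, which contradicts the definition of $s$. The second part of (13) follows by integration.

*Step 3: growth rates.* For $1\le j\le r-1$,
$$
\ell^jF^{(j)}\le\gamma_jF,\qquad \ell^jM^{(j)}\ge\frac{\gamma_j}{1-2\chi}M. \tag{14}
$$
The first inequality holds for each term of $F$. For the monomials, it follows from $i\le r-2<\gamma$. For the last term, it follows from
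$$
\ell^j(\vartheta+\ell)^{\gamma-j}\le\ell(\vartheta+\ell)^{\gamma-1}\le(\vartheta+\ell)^\gamma-\vartheta^\gamma.
$$
The second inequality follows from (6), because $\gamma_j\le(1-2\chi)(r-1)\cdots(r-j)$. We also have
$$
F\ge\Phi\vartheta^{\gamma-1}\ell. \tag{15}
$$

By (14) with $j=1$, the ratio $F/M$ is strictly decreasing on $(s,\bar t)$. It tends to infinity as $t\downarrow s$, by (15) and $M=O(\ell^{r-1})$. Its limit at $\bar t$ is at most $1$. Indeed, if $\bar t<\infty$, then $M(\bar t)=F(\bar t)+P(\bar t)$. If $\bar t=\infty$, then $F=O(\ell^\gamma)$, while $M/\ell^{r-1}$ is positive and nondecreasing.

*Step 4: the choice of gain.* Let $\Lambda_0\ge A^2/\chi$ be a constant, fixed in Step 6. Choose $t_1\in(s,\bar t)$ with $F(t_1)=\Lambda_0M(t_1)$. By (13) and Lemma 3, now with $m=r$, $G=M$ and $Q=P$, there is $t_*\in(s,t_1]$ such that
$$
M(t_*)\ge\tfrac12M(t_1),\qquad P^{(j)}(t_*)\le A^2M^{(j)}(t_*),\quad 0\le j\le r-1. \tag{16}
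$$
Set $\Lambda=(F(t_*)+P(t_*))/M(t_*)$. Since $F$ increases and $F/M$ decreases,
$$
\Lambda_0\le\Lambda\le2\Lambda_0+A.
$$

Take $K=\Lambda$ on $\{t>s:u(t)<0\}$, and $K=1$ elsewhere. Then $\sigma=\varphi$ on $[0,s]$, and afterwards
$$
\sigma=F-W,\qquad W=\Lambda M-P.
$$
In particular, $\sigma(t_*)=0$. By (6) and (13), on $(s,\bar t)$ we have $0<W\le\Lambda M$ and
$$
\ell W'\ge(\Lambda-A)\ell M'\ge(1-\chi)(r-1)W>\gamma W.
$$
Thus $F/W$ is strictly decreasing there, and $t_*$ is the first positive zero of $\sigma$.

*Step 5: the state at the zero.* From now on, all functions are evaluated at $t_*$, and $\ell=t_*-s$. Since $F\le\Lambda M$, (14) gives $F^{(j)}\le(1-2\chi)\Lambda M^{(j)}$. By (16), $P^{(j)}\le\chi\Lambda M^{(j)}$. Therefore
$$
-\sigma^{(j)}\ge\chi\Lambda M^{(j)}\ge\Phi_*\gamma_j\ell^{\gamma-j},\qquad \Phi_*:=\chi\Lambda M\ell^{-\gamma},
$$
for $1\le j\le r-1$. This means that $-x(t_*)\in\mathcal C(\Phi_*)$.

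*Step 6: expansion.* It remains to show that $\Phi_*\ge2\Phi$. Put $\zeta=\ell/\vartheta$ and $\zeta_0=(\chi/2)^{1/(\gamma-1)}$.

If $\zeta\le\zeta_0$, then $\Lambda M\ge F$ and (15) give
$$
\Phi_*\ge\chi\Phi\zeta^{1-\gamma}\ge2\Phi.
$$

If $\zeta\ge\zeta_0$, we use the contribution of the barrier to $P$:
$$
P\ge\Phi\vartheta^\gamma B(\zeta),\qquad
B(\zeta)=|\gamma_r|\int_0^\zeta\frac{(\zeta-\xi)^{r-1}}{(r-1)!}(1+\xi)^{\gamma-r}d\xi.
$$
By (6), $B(\zeta)/\zeta^\gamma$ is increasing, so it is at least $c_0=B(\zeta_0)/\zeta_0^\gamma>0$. Together with (13), this gives $\Phi_*\ge\chi\Lambda_0c_0\Phi/A$.

Hence (b) holds with the constants
$$
\Lambda_0=\max\Big\{\frac{A^2}{\chi},\frac{2A}{\chi c_0}\Big\},\qquad \bar\kappa_r=2\Lambda_0+A,
$$
which depend only on $r$. $\square$

The proof still applies if the controller is told the initial state and the exact state at every zero of $\sigma$. It also has a consequence for any static output quantizer with finitely many interval cells. Near $\sigma=0$, such a quantizer is a function of $\operatorname{sign}\sigma$. So, for $\kappa\ge\bar\kappa_r$, no causal feedback based on it makes the origin robustly Lyapunov stable.

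### 4.4 Relative degree two

**Theorem 3.** *Let $r=2$, $C>0$ and $\kappa\ge1$.*

1. *The $2$-sliding mode can be enforced with $\alpha=Ce^{800\kappa}$.*
2. *If $\alpha\le Ce^{(\kappa-145)/144}$, every sign feedback with $|u|\le\alpha$ has an unbounded solution.*

**Proof.** *Claim 1.* By amplitude scaling, assume $C=1$. Put
$$
\theta=e^{-800\kappa},\quad N=\lceil2\kappa/\theta\rceil,\quad \varepsilon_1=\frac1{2N},\quad a=32\kappa,
$$
and $\Omega=\{|x_0|\le a\theta,\ |x_1|\le a\}$. On $[i/N,(i+1)/N)$, apply
$$
u=-\frac{y(i/N)}{\theta+(i+1)/N}.
$$
Stop with success at the third change of the sampled bit. If this has not happened by $t=1$, stop with failure. By Proposition 1, it suffices to check (S1) and (S2).

We have $\frac12\le(t+\theta)|u|\le1$ and $|\ddot\sigma|\le N$. So $\dot\sigma$ varies by at most $1$ over a sampling interval. By (2), every closed sampling interval across which the bit changes contains a point where $|\sigma|\le\varepsilon_1$.

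For (S2), take such points $s$ and $t$ for the first and the third change. Then $t-s\ge1/N$, and the identity
$$
(t-s)\dot\sigma(t)=\sigma(t)-\sigma(s)+\int_s^t(\xi-s)\ddot\sigma(\xi)\,d\xi \tag{17}
$$
gives $|\dot\sigma(t)|\le2N\varepsilon_1+\kappa+1=\kappa+2$. Thus $|\dot\sigma|\le4\kappa$ on the last sampling interval, and
$$
|\sigma(t_e)|\le\varepsilon_1+4\kappa/N\le4\kappa\theta.
$$
Hence $x(t_e)\in\Omega/8$.

For (S1), let $x(0)\in\Omega$ and $H=(t+\theta)\dot\sigma-\sigma$. Then $|H(0)|\le2a\theta$ and $|\dot H|=(t+\theta)|\ddot\sigma|\le\kappa+2\le2a$. Therefore
$$
\Big|\dot\sigma-\frac{\sigma}{t+\theta}\Big|\le2a. \tag{18}
$$
Consider a maximal string of equal bits $y$, read from time $s$ to time $t$. Either $s=0$, or $|\sigma|\le\varepsilon_1$ somewhere in the preceding sampling interval. In both cases, $y\dot\sigma(s)\le2a+2$. By (2) and (18), $y\dot\sigma(t)\ge-2a-1$. Since $y\ddot\sigma(\xi)\le1-\frac1{2(\xi+\theta)}$ on $[s,t]$,
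$$
\ln\frac{t+\theta}{s+\theta}\le8a+8.
$$
One sampling step increases $\ln(t+\theta)$ by less than $1$. A failure would involve at most three strings, and hence would imply
$$
800\kappa<\ln\frac{1+\theta}\theta\le24a+26=768\kappa+26.
$$
This is impossible for $\kappa\ge1$.

*Claim 2.* We show that the sets $\mathcal C(\Phi)=\{x_0\ge0,\ x_1\ge\Phi\}$ are expanding for $|u|\le\alpha$. Let $\varphi$ be the solution with $K\equiv1$ and $h\equiv C$, and let $\bar t\le\infty$ be its first positive zero. If $(\varphi,\dot\varphi)$ is unbounded on $[0,\bar t)$, then (a) holds.

Otherwise, choose $s<\bar t$ such that $V=\dot\varphi(s)\ge\Phi$ and $\dot\varphi\le2V$ on $[0,\bar t)$. Let $s+\ell_1<\bar t$ be the first time after $s$ at which $\dot\varphi=V/2$. Then
$$
\int_s^{s+\ell_1}u_-\,dt\ge V/2+C\ell_1.
$$
In particular, $\alpha>C$ and $\ell_1>\ell_0:=V/(4\alpha)$. Put $X=4C\ell_1/V$ and $Y=1+\ln(\alpha/C)$. The integral of $u_-$ over $[s+\ell_0,s+\ell_1]$ is at least $V(1+X)/4$.

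Split this interval at the points $s+(9/8)^i\ell_0$. The number of pieces is at most
$$
1+9\ln(\ell_1/\ell_0)=1+9\ln(X\alpha/C)\le9Y(1+X).
$$
So some piece $J\subset[s+\ell,s+9\ell/8]$ satisfies $\int_Ju_-\,dt\ge V/(36Y)$. The assumption on $\alpha$ says that $\kappa-1\ge144Y$, and hence
$$
(\kappa-1)\int_Ju_-\,dt\ge4V.
$$

Take $K=\kappa$ on $J\cap\{u<0\}$ and $K=1$ elsewhere, with $h\equiv C$. Then $\sigma=\varphi-G$, where $G$ is convex, vanishes before $J$, and has slope at least $4V$ after $J$. Thus $\sigma$ has a first positive zero $t_*<\bar t$.

If $t_*\in J$, then $G(t_*)=\varphi(t_*)\ge V\ell/2$. Since $J$ has length at most $\ell/8$, convexity gives $\dot G(t_*)\ge4V$ in this case too. Consequently,
$$
\dot\sigma(t_*)\le2V-4V\le-2\Phi,
$$
which is (b). Lemma 2 completes the proof. $\square$

For $r=1$, the sampled relay with $\alpha>C$ works for every $\kappa$. Theorems 1–3 therefore give the following classification.

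**Corollary 2.** *Let $\kappa_r^*$ be the supremum of those $\kappa$ for which, for every $C$, the $r$-sliding mode can be enforced by sign feedback with some amplitude. Then*
$$
\kappa_1^*=\kappa_2^*=\infty,\qquad 1<\kappa_r^*<\infty\quad\text{for all }r\ge3.
$$

## 5 Numerical example

The following values are computed in closed form. Let $h=0$ and $\kappa=5$.

For $r=2$, take $x(0)=(0,1)$ and $u=-0.1/(1+t)$. By (17), the speed at the next zero is at most $0.5$ for every admissible gain. For $K\equiv1$, however, $\dot\sigma=1-0.1\ln(1+t)$. The motion reverses only after the input has decreased by the factor $e^{10}\approx2.2\cdot10^4$. If a perturbation is present, the input must still overcome it at that point. This explains the exponential amplitude in Theorem 3.

For $r=3$, take $x(0)=(0,1,1)$ and the same input. For $K\equiv1$, the acceleration changes sign at $t=e^{10}-1$, when the speed has grown to about $2.2\cdot10^3$.

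A short pulse behaves badly in a different way. An ideal impulse of area $-2$ forces a return to zero for every admissible gain. For $K=5$, it gives $\sigma=t-4.5t^2$ and $x(2/9)=-(0,1,9)$. For $r=3$, the largest $\Phi$ with $x\in\mathcal C(\Phi)$ is $\sqrt{8x_1x_2/9}$, so this excursion triples it. The proof of Theorem 2 shows that, for $\kappa\ge\bar\kappa_3$, no input can force a return and also prevent this quantity from doubling.

## 6 Conclusion

A fixed comparator suffices to enforce a sliding mode of any order, globally when the gain ratio is small and semi-globally when the gain has a known Lipschitz constant. It suffices for all gain bounds exactly when the relative degree is at most two. At relative degree two, the required amplitude is exponential in the gain ratio.

The constants in the proofs are very conservative, so the controllers establish solvability rather than a practical tuning. The exact value of $\kappa_r^*$ for $r\ge3$ is not determined here.
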